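# Approximation to a real number by algebraic integers of small house

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1969, H. Davenport and W. Schmidt showed that every transcendental real number is approximable by algebraic integers of degree at most $n$ with about half the expected exponent. We determine the optimal exponent in every degree when algebraic integers are ordered by their house, the largest modulus of their conjugates. It equals $\lfloor n^2/4\rfloor+n-1$, whereas almost all real numbers have exponent $n(n+1)/2-1$. For the house, the loss of a factor two is thus unavoidable. We also solve the same problem for totally real algebraic integers and for units.

*Approximation d'un nombre réel par des entiers algébriques de petite maison*

**Résumé.** *Nous déterminons, en tout degré $n$, l'exposant optimal d'approximation d'un nombre réel transcendant par des entiers algébriques ordonnés suivant leur maison. Il vaut $\lfloor n^2/4\rfloor+n-1$, soit environ la moitié de la valeur presque sûre. Nous traitons aussi le cas des entiers totalement réels et celui des unités.*

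## 1. Introduction.

Fix an integer $n\geqslant2$ and a real number $\xi$. We are concerned with algebraic integers $\alpha$ of degree at most $n$ satisfying one of the conditions
$$0<|\xi-\alpha|\leqslant c\,H(\alpha)^{-\tau}\qquad\text{or}\qquad 0<|\xi-\alpha|\leqslant c\,\overline{|\alpha|}^{\,-e}. \tag{1.1}$$
Here $H(\alpha)$ is the naive height of $\alpha$ and $\overline{|\alpha|}$ is its house. The problem is to find the largest exponent for which there are infinitely many solutions whenever $\xi$ is transcendental. The situation is as follows.

(1) For almost all $\xi$, the critical exponents are $\tau=n$ (see [2]) and $e=n(n+1)/2-1$ (see Proposition 5.2 below).

(2) Davenport and Schmidt proved that one may always take $\tau=\lfloor(n+1)/2\rfloor$ [5]. They derived this by duality from a measure of simultaneous approximation to $\xi,\dots,\xi^{n-1}$. Their method was adapted to approximants of exact degree $n$ in [3], to units in [15], and to several conjugates in [14].

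(3) This exponent was improved by Laurent [8], by Badziahin [1], and by Poëls and Roy [10], among others. The bounds in these papers have the form $n/2+O(\sqrt n)$. They leave open whether the factor $1/2$ comes from the problem or from the method.

(4) For $n=3$, Davenport and Schmidt obtained $\tau=(3+\sqrt5)/2$. Using the numbers that he had discovered in [11], Roy showed that this value is best possible [12]. To our knowledge, neither optimal exponent has been determined for any $n\geqslant4$.

We solve the problem for the house in all degrees. Put
$$\sigma_n=\lfloor n^2/4\rfloor\qquad\text{and}\qquad e_n=\sigma_n+n-1 .$$

THEOREM 1.1. – *There is a constant $c=c(n)>0$ with the following property. If the real number $\xi$ is not algebraic of degree $\leqslant n/2$, then infinitely many totally real algebraic integers $\alpha$ of degree $n$ satisfy*
$$0<|\xi-\alpha|\leqslant c\,\overline{|\alpha|}^{\,-e_n}.$$

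THEOREM 1.2. – *Let $\varphi\colon[1,\infty)\to(0,\infty)$ tend to $0$ at infinity. There is a transcendental real number $\xi$ such that, for each $n\geqslant2$, all but finitely many algebraic integers $\alpha\in\mathbf C$ of degree $n$ satisfy*
$$|\xi-\alpha|\geqslant\varphi\big(\overline{|\alpha|}\big)\,\overline{|\alpha|}^{\,-e_n}.$$

So only the constant in Theorem 1.1 can be improved, and a single number shows this in all degrees. Since $e_n$ increases with $n$, nothing is gained by allowing smaller degrees. For $n=2,3,4,5,6$, the optimal exponents are $2,4,7,10,14$, against the almost sure values $2,5,9,14,20$. The ratio tends to $1/2$. Our results do not determine the optimal exponent $\tau$ for the naive height.

The main step is the following weighted measure of simultaneous approximation. (For weighted approximation to the numbers of [11] and their squares, see [13].)

THEOREM 1.3. – *Suppose that the real number $\xi$ is not algebraic of degree $\leqslant n/2$, and put $c=(2n)^{-1}(1+|\xi|)^{-n}$. There are arbitrarily large $R$ for which no non-zero point $(x_0,\dots,x_{n-1})\in\mathbf Z^n$ satisfies*
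$$|x_0|\leqslant cR^{\sigma_n}\quad\text{and}\quad|x_0\xi^j-x_j|\leqslant cR^{j-n}\quad(1\leqslant j<n). \tag{1.2}$$

As in [5], we attach a polynomial to a solution and compare the polynomials of consecutive solutions. The dimension function of Lemma 2.2 is of the kind studied in [1], [9] and [10], and our use of it is modelled on the theory of Hilbert functions of finite sets in the plane [6]. The new point is that, for the weights in (1.2), Minkowski's theorem bounds the sum of all values of this function. Applied to two solutions at once, this bound gives exactly $\sigma_n$. We then follow a root of the polynomials, since the polynomials themselves may change.

## 2. A measure of simultaneous approximation

Let $V_d$ be the space of polynomials of $\mathbf Q[T]$ of degree $\leqslant d$, and let $\Lambda=V_{n-1}\cap\mathbf Z[T]$. We identify a non-zero point $\mathbf x\in\mathbf Z^n$ with the linear form on real polynomials of degree $<n$ given by $\mathbf x(T^j)=x_j$. For $0\leqslant d<n$, put
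$$I_d(\mathbf x)=\{P\in V_d\;;\;\mathbf x(T^iP)=0\ \text{ for }\ 0\leqslant i\leqslant n-1-d\}.$$
Let $r(\mathbf x)$ be the least $d$ with $I_d(\mathbf x)\neq0$. We have $1\leqslant r(\mathbf x)\leqslant n-1$. The first lemma goes back to Sylvester.

LEMMA 2.1. – *Suppose that $r=r(\mathbf x)\leqslant n/2$. Then $I_r(\mathbf x)$ is spanned by a primitive polynomial $P_{\mathbf x}\in\mathbf Z[T]$, and $P_{\mathbf x}$ divides each element of $I_d(\mathbf x)$ for $d\leqslant n-r$.*

*Proof.* Take non-zero $A\in I_r(\mathbf x)$ and $B\in I_d(\mathbf x)$, and view them as binary forms of degrees $r$ and $d$. Let $D$ be the greatest common divisor of these forms, and $g$ its degree. As $r+d\leqslant n$, the coprime forms $A/D$ and $B/D$ generate all forms of degree $n-1-g$. Hence $D\in I_g(\mathbf x)$. By minimality of $r$, we get $g=r$, so $A$ divides $B$. The case $d=r$ gives the first assertion. □

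LEMMA 2.2. – *Let $\mathbf x,\mathbf y\in\mathbf Z^n$ be linearly independent. Put $I_d=I_d(\mathbf x)\cap I_d(\mathbf y)$ and $h(d)=\dim(V_d/I_d)$. If $I_d\neq0$ and $h(d)\leqslant n-d$ for some $d<n$, then $r(\mathbf x)$ and $r(\mathbf y)$ are at most $\min\{d,n-d\}$.*

*Proof.* For $d\leqslant \ell\leqslant n-2$, the space $I_{\ell+1}$ contains $I_\ell+TI_\ell$, which is strictly larger than $I_\ell$. Thus $h(\ell+1)\leqslant h(\ell)$. Since $h(n-1)=2$ and $h(d)<2+(n-1-d)$, equality holds for some such $\ell$. Then $(I_\ell+TI_\ell)/I_\ell$ has dimension one.

Put $k=\dim I_\ell$ and $W_i=\{P\;;\;P,TP,\dots,T^iP\in I_\ell\}$. The space $W_{i+1}$ is the kernel of the map $P\mapsto T^{i+1}P$ from $W_i$ to this one-dimensional quotient. So $\dim W_i\geqslant k-i$, and $W_{k-1}$ contains a polynomial $G\neq0$.

We have $\deg G\leqslant \ell-k+1=h(\ell)$. Moreover, $\mathbf x$ and $\mathbf y$ vanish at $T^iG$ for
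$$0\leqslant i\leqslant(k-1)+(n-1-\ell)=n-1-h(\ell).$$
Hence $G\in I_{h(\ell)}$. Finally, $h(\ell)\leqslant h(d)\leqslant\min\{d,n-d\}$, where $h(d)\leqslant d$ holds because $I_d\neq0$. □

In the rest of this section, implied constants depend only on $n$. For $R>1$ and a real polynomial $P=\sum_jp_j(T-\xi)^j$ of degree $<n$, put
$$|P|_R=\max_j|p_j|R^j .$$
This is the largest modulus of the coefficients of $P(\xi+RT)$. It is therefore comparable with the Mahler measure of the latter polynomial:
$$|P|_R\asymp|a|\prod_{P(\alpha)=0}\max\{R,|\alpha-\xi|\}, \tag{2.1}$$
where $a$ is the leading coefficient of $P$ and roots are counted with multiplicity. In particular, $|AB|_R\asymp|A|_R|B|_R$ when $\deg AB<n$. We also have $|P|_R\geqslant R^{\deg P}$ for non-zero $P\in\Lambda$.

Given $Q\geqslant1$, consider the norm
$$\|P\|_{R,Q}=\max\{|P|_R,\ Q|P(\xi)|\}.$$
Its unit ball has volume $2^nQ^{-1}R^{-n(n-1)/2}$. By Minkowski's second theorem, its successive minima $\mu_1\leqslant\dots\leqslant\mu_n$ on $\Lambda$ satisfy
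$$\mu_1\cdots\mu_n\leqslant QR^{n(n-1)/2}. \tag{2.2}$$

Put $m_j(\mathbf x)=\mathbf x\big((T-\xi)^j\big)$. We call a non-zero point $\mathbf x\in\mathbf Z^n$ *admissible for $(R,Q)$* if
$$|x_0|\leqslant\frac{QR^{-n}}{2n}\quad\text{and}\quad|m_j(\mathbf x)|\leqslant\frac{R^{j-n}}{2n}\quad(1\leqslant j<n).$$
Such a point has $x_0\neq0$. Indeed, its first non-zero coordinate $x_j$ equals $m_j(\mathbf x)$, and $|m_j(\mathbf x)|<1$ for $j\geqslant1$.

LEMMA 2.3. – *Let $\mathbf x$ be admissible for $(R,Q)$ and let $0\leqslant d<n$. Each $P\in\Lambda$ with $\|P\|_{R,Q}<R^{d+1}$ belongs to $I_d(\mathbf x)$. Moreover, $\mu_n\geqslant2R^n$.*

*Proof.* For any $P\in\Lambda$ and any $i\geqslant0$ with $i+\deg P<n$, we have
$$\big|\mathbf x\big((T-\xi)^iP\big)\big|=\Big|\sum_jp_j\,m_{i+j}(\mathbf x)\Big|\leqslant\tfrac12R^{i-n}\|P\|_{R,Q}. \tag{2.3}$$
If $\|P\|_{R,Q}<R^{d+1}$, then $\deg P\leqslant d$, and the right side is less than $1$ for $i\leqslant n-1-d$. By induction on $i$, the left side is the absolute value of the integer $\mathbf x(T^iP)$, which must vanish.

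Taking $i=0$ in (2.3), we also see that $\mathbf x$ vanishes at each $P\in\Lambda$ of norm $<2R^n$. As $\mathbf x\neq0$, this gives $\mu_n\geqslant2R^n$. □

If $\mathbf x$ is admissible and $r(\mathbf x)\leqslant n/2$, then $P_{\mathbf x}$ is not constant, since $\mathbf x(1)\neq0$. We denote by $\delta(\mathbf x)$ the distance from $\xi$ to the nearest complex root of $P_{\mathbf x}$. It depends on neither $R$ nor $Q$.

PROPOSITION 2.4. – *Let $R$ be large enough in terms of $n$. Suppose that $\mathbf x$ and $\mathbf y$ are linearly independent and admissible for $(R,R^{\sigma_n+n})$. Then $r(\mathbf x),r(\mathbf y)\leqslant n/2$ and*
$$\delta(\mathbf x)=\delta(\mathbf y)\ll R^{-1}.$$

*Proof.* We first produce a small common multiple of $P_{\mathbf x}$ and $P_{\mathbf y}$. Take $Q=R^{\sigma_n+n}$ and, for $0\leqslant d<n$, let $\nu(d)$ be the number of indices $j$ with $\mu_j<R^{d+1}$. In the notation of Lemma 2.2, Lemma 2.3 gives $\nu(d)\leqslant\dim I_d$.

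Since $\mu_j\geqslant1$, the number of $d\in\{0,\dots,n-1\}$ with $\mu_j\geqslant R^{d+1}$ is at most $\log_R\mu_j$. This inequality is strict for $j=n$, as $\mu_n\geqslant2R^n$. Summing over $j$ and using (2.2), we get
$$\sum_{d=0}^{n-1}\big(n-\nu(d)\big)<\sigma_n+n+\frac{n(n-1)}2 .$$
Subtracting $\sum_{d=0}^{n-1}(n-d)=n(n+1)/2$, this becomes
$$\sum_{d=0}^{n-1}\big(d-\nu(d)\big)<\sigma_n=\sum_{d=0}^{n-1}\min\{d,n-d\}.$$
So we may fix $d$ with $d-\nu(d)<\min\{d,n-d\}$. Then $\nu(d)\geqslant1$ and $h(d)\leqslant d+1-\nu(d)\leqslant n-d$. Lemma 2.2 yields
$$r(\mathbf x),\,r(\mathbf y)\leqslant\min\{d,n-d\}\leqslant n/2.$$
By Lemma 2.1, $P_{\mathbf x}$ divides each element of $I_d(\mathbf x)$, and $P_{\mathbf y}$ divides each element of $I_d(\mathbf y)$. Put $M=d+1$. As $\nu(d)\geqslant1$, there is a non-zero $F\in\Lambda\cap I_d$ with $|F|_R<R^M$. It is divisible by both $P_{\mathbf x}$ and $P_{\mathbf y}$.

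Now write $P=P_{\mathbf x}$ and $Q'=2n|x_0|R^n$. The point $\mathbf x$ is admissible for $(R,Q')$. The relation $\mathbf x(P)=0$ reads $x_0P(\xi)=-\sum_{j\geqslant1}p_jm_j(\mathbf x)$, whence
$$|P(\xi)|\ll|P|_R/Q'. \tag{2.4}$$
Since $\deg P\leqslant n/2$, we deduce from (2.1) that
$$\min\{1,\delta(\mathbf x)/R\}^{n/2}\ll|P(\xi)|/|P|_R\ll R^{-n}.$$
Thus $\delta(\mathbf x)\ll R^{-1}$.

By symmetry, it remains to exclude the case $\delta(\mathbf y)<\delta(\mathbf x)$. In that case, $P_{\mathbf y}$ has a root $\beta$ which is strictly closer to $\xi$ than every root of $P$. Let $B$ be its minimal polynomial over $\mathbf Z$, and write
$$a=\deg P,\qquad b=\deg B,\qquad|P|_R=R^s,\qquad|B|_R=R^t.$$
Then $s\geqslant a\geqslant1$ and $t\geqslant b\geqslant1$. The primitive polynomials $P$ and $B$ are coprime, so $PB$ divides $F$ in $\mathbf Z[T]$. Therefore $R^{s+t}\ll R^M$. In particular, $s\leqslant M\leqslant n$ when $R$ is large. We shall bound $Q'$ from both sides.

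Each root $\alpha$ of $P$ satisfies $|\beta-\alpha|\leqslant2|\xi-\alpha|$. So (2.4) gives $|P(\beta)|\ll R^s/Q'$. At any other root $\beta'$ of $B$, we use
$$|P(\beta')|\ll R^s\max\{1,|\beta'-\xi|/R\}^a.$$
Applying (2.1) to $B$, we obtain
$$1\leqslant|\operatorname{Res}(P,B)|\ll R^{sb+(t-b)a}/Q'.$$
Since $sb+(t-b)a=st-(s-a)(t-b)\leqslant st$, it follows that
$$Q'\ll R^{st}\ll R^{sM-s^2}. \tag{2.5}$$

On the other hand, let $\mu'_1,\dots,\mu'_n$ be the successive minima of $\|\cdot\|_{R,Q'}$. Among $j$ linearly independent polynomials, one has degree $\geqslant j-1$. So $\mu'_j\geqslant R^{j-1}$ for each $j$.

If $\mu'_j<R^M$, then by Lemma 2.3 the polynomials realizing the first $j$ minima lie in $I_d(\mathbf x)$. They have the form $AP$ with $A\in\mathbf Z[T]$, and one of the cofactors $A$ has degree $\geqslant j-1$. Thus $\mu'_j\gg R^{s+j-1}$. In all cases,
$$\mu'_j\gg\min\{R^M,R^{s+j-1}\}.$$
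We use this bound for $j\leqslant M$ and the bound $\mu'_j\geqslant R^{j-1}$ for $j>M$. Then (2.2) gives
$$Q'\geqslant\prod_{j=1}^n\frac{\mu'_j}{R^{j-1}}\gg\prod_{i=1}^MR^{\min\{s,i\}}\geqslant R^{sM-s^2/2}, \tag{2.6}$$
because $\sum_{i=1}^M\min\{s,i\}\geqslant\int_0^M\min\{s,u\}\,du$. By (2.5) and (2.6), we have $R^{s^2/2}\ll1$. As $s\geqslant1$, this is impossible for large $R$. □

THEOREM 2.5. – *If $\xi$ is not algebraic of degree $\leqslant n/2$, there are arbitrarily large $R$ such that no point is admissible for $(R,R^{\sigma_n+n})$.*

This implies Theorem 1.3. Indeed, for $j\geqslant1$ we have
$$m_j(\mathbf x)=\sum_{i=1}^j\binom ji(-\xi)^{j-i}(x_i-x_0\xi^i),$$
so each non-zero solution of (1.2) is admissible for $(R,R^{\sigma_n+n})$.

*Proof.* Suppose that there is an admissible point for each $R\geqslant R_0$, where $R_0$ is large enough for Proposition 2.4. We may restrict to primitive points with $x_0>0$. Any two distinct such points are linearly independent.

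For such a point $\mathbf x$, let $J(\mathbf x)$ be the set of $R\geqslant R_0$ for which $\mathbf x$ is admissible for $(R,R^{\sigma_n+n})$. This set is closed. It is bounded, since $\xi$ is irrational and so $m_1(\mathbf x)=x_1-x_0\xi\neq0$. The sets $J(\mathbf x)$ cover $[R_0,\infty)$, and a bounded interval meets only finitely many of them.

As half-lines are connected, each non-empty $J(\mathbf x)$ meets another of these sets, and there are arbitrarily large $R$ lying in two of them. By Proposition 2.4, $\delta(\mathbf x)$ is defined whenever $J(\mathbf x)\neq\emptyset$, and $\delta(\mathbf x)=\delta(\mathbf y)$ whenever $J(\mathbf x)$ meets $J(\mathbf y)$.

The function equal to $\delta(\mathbf x)$ on $J(\mathbf x)$ is thus well defined and locally constant on $[R_0,\infty)$. Hence it is constant. Its value is $\ll R^{-1}$ for arbitrarily large $R$, so it is zero. Therefore $\xi$ is a root of some $P_{\mathbf x}$, of degree $\leqslant n/2$. This contradicts the hypothesis. □

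## 3. Construction of algebraic integers

We use the duality argument of [5], with a congruence condition to fix the degree as in [3]. Theorem 1.1 follows from Theorem 2.5 and the next statement with $\rho=\sigma_n$. The numbers $\alpha$ so obtained have unbounded house, so infinitely many of them are distinct and different from $\xi$.

PROPOSITION 3.1. – *Let $\rho>0$ and $R\geqslant2+|\xi|$. Suppose that no point is admissible for $(R,R^{\rho+n})$. Then there is a totally real algebraic integer $\alpha$ of degree $n$ with*
$$\overline{|\alpha|}\asymp R\quad\text{and}\quad|\xi-\alpha|\ll R^{-\rho-n+1},$$
*where the implied constants depend only on $n$.*

*Proof.* Let $\mathcal C$ be the set of real polynomials $\sum_{j<n}p_j(T-\xi)^j$ with
$$|p_0|\leqslant R^{-\rho}\quad\text{and}\quad|p_j|\leqslant R^{n-j}\quad(1\leqslant j<n).$$
Its polar body is defined by
$$R^{-\rho}|x_0|+\sum_{j=1}^{n-1}R^{n-j}|m_j(\mathbf x)|\leqslant1.$$
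By hypothesis, the first minimum of the polar body on $\mathbf Z^n$ is at least $1/(2n)$. By Mahler's transference theorem, its product with the last minimum of $\mathcal C$ on $\Lambda$ is at most $n!$ (Theorem VI in Chapter VIII of [4]). So $2n\cdot n!\,\mathcal C$ contains $n$ linearly independent elements of $\Lambda$.

Put $c_1=2n^2\cdot n!$. Rounding coordinates with respect to these $n$ elements to even integers, we get the following property.

(∗) *For any monic polynomials $F\in\mathbf R[T]$ and $P_0\in\mathbf Z[T]$ of degree $n$, there is $P\in P_0+2\Lambda$ with $P-F\in c_1\mathcal C$.*

Choose $P_0$ irreducible modulo $2$, and take
$$F(T)=\prod_{i=0}^{n-1}(T-\xi-iKR), \tag{3.1}$$
where $K\geqslant4$ will depend only on $n$. Then $P$ is monic and irreducible. The polynomial
$$\widetilde P(u)=(KR)^{-n}P(\xi+KRu)$$
differs from $u(u-1)\cdots(u-n+1)$ by a polynomial of degree $<n$ with coefficients at most $c_1/K$ in absolute value. For $K$ large enough, $\widetilde P$ therefore has a real root $u_i$ in $(i-1/4,i+1/4)$ for each $i=0,\dots,n-1$. Moreover,
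$$|u_0|\ll|u_0u_1\cdots u_{n-1}|=|\widetilde P(0)|\ll R^{-\rho-n}.$$
The number $\alpha=\xi+KRu_0$, whose conjugates are the $\xi+KRu_i$, has the required properties. □

## 4. Lacunary binary series

Let $q_1=2,q_2,q_3,\dots$ be powers of $2$ with $q_{k+1}\geqslant q_k^{k+1}$, and put
$$\xi=\sum_{k\geqslant1}q_k^{-1}\in(1/2,1).$$
This is a Liouville number, hence transcendental. Fix $n\geqslant2$ and put $B_k=q_{k+1}/q_k^{2n+1}$, which tends to infinity. For large $R$, let $k=k(R)$ be the largest index with $B_k<R^{n-1}$. Then $k(R)$ tends to infinity with $R$, and
$$q_{k+1}^{1/2}\leqslant B_k<R^{n-1}\leqslant B_{k+1}. \tag{4.1}$$
In the next lemma we allow a term in $T^{-1}$, which will serve for units.

LEMMA 4.1. – *Let $R$ be large enough, let $k=k(R)$, and let*
$$P(T)=T^n+a_{n-1}T^{n-1}+\dots+a_0+a_{-1}T^{-1}$$
*have integer coefficients with $|a_j|\leqslant2^{n+1}R^{n-j}$ for $0\leqslant j<n$ and $|a_{-1}|\leqslant1$. Then each complex zero $\alpha$ of $P$ satisfies*
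$$|\xi-\alpha|\gg q_k^{-3n^2}R^{-e_n},$$
*with an implied constant depending only on $n$.*

*Proof.* Write $P^{[l]}=P^{(l)}/l!$. For $1/4\leqslant|z|\leqslant2$ and $0\leqslant l\leqslant n$, we have
$$|P^{[l]}(z)|\ll R^{n-l}. \tag{4.2}$$
Put $q=q_k$, $Y=q_{k+1}$ and $r=\sum_{j\leqslant k}q_j^{-1}$. Then $r=p/q$ with $p$ odd and $p<q$, and $0<\xi-r-Y^{-1}\leqslant2/q_{k+2}$.

By (4.1), there is an integer $i$ with $1\leqslant i\leqslant n-1$ and
$$R^{n-i-1}\leqslant B_k<R^{n-i}.$$
Consider the rational number
$$S=\sum_{l=0}^iP^{[l]}(r)\,Y^{i-l}.$$
Taylor's formula, together with (4.2) and (4.1), gives
$$|Y^iP(\xi)-S|\ll\frac{R^{n-i-1}}Y+\frac{Y^iR^{n-1}}{q_{k+2}}\leqslant q^{-2n-1}+Y^{-n-2}\ll q^{-2n-1}. \tag{4.3}$$

We claim that $S\neq0$. The $2$-adic absolute value of $r$ is $q$. The terms of $S$ with $l<i$ thus have $2$-adic absolute value at most $q^n/Y<1$. In $P^{[i]}(r)$, the leading term $\binom nir^{n-i}$ has $2$-adic absolute value at least $2^{-n}q^{n-i}$, while the other terms have at most $q^{n-i-1}$. Since $q>2^n$ for large $R$, we get $|P^{[i]}(r)|_2>1$. The claim follows.

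As $(pq)^nS$ is an integer, we have $|S|\geqslant q^{-2n}$. We also have $Y<q^{2n+1}R^{n-i}$ and $i(n-i)\leqslant\sigma_n$. So, for large $R$, (4.3) yields
$$|P(\xi)|\geqslant\tfrac12q^{-2n}Y^{-i}\geqslant q^{-3n^2}R^{-\sigma_n}.$$
If $|\xi-\alpha|\leqslant1/4$, then (4.2) gives $|P(\xi)|\ll R^{n-1}|\xi-\alpha|$, and the conclusion follows. Otherwise it is trivial. □

*Proof of Theorem 1.2.* Choose the $q_k$ recursively, so large that $\varphi(R)\leqslant q_k^{-k}$ for all $R\geqslant q_{k+1}^{1/k}$. This choice does not involve $n$.

Fix $n\geqslant2$, and let $\alpha$ be an algebraic integer of degree $n$ and house $R$. After discarding finitely many $\alpha$, we may assume that $R$ is large. Lemma 4.1 then applies to the minimal polynomial of $\alpha$. By (4.1), we have $R\geqslant q_{k+1}^{1/k}$ for $k=k(R)$. Hence
$$|\xi-\alpha|\geqslant q_k^{-k}R^{-e_n}\geqslant\varphi(R)R^{-e_n}$$
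once $R$ is large enough. □

For any sequence $(q_k)$ as above, (4.1) gives $q_{k(R)}=R^{o(1)}$. In particular, for the number $\sum_{k\geqslant1}2^{-k!}$, the critical exponent $e$ in (1.1) equals $e_n$ in every degree $n\geqslant2$.

## 5. Units and generic numbers

A unit of degree $n+1$ has as many free coefficients as an algebraic integer of degree $n$. This is the starting point of Teulié's work [15] for the naive height. For the house, it leads again to an optimal result.

THEOREM 5.1. – *Let $n\geqslant2$.*

*(1) If the real number $\xi$ is not algebraic of degree $\leqslant n/2$, there are a constant $c=c(n,\xi)>0$ and infinitely many algebraic units $\alpha$ of degree $n+1$ with $0<|\xi-\alpha|\leqslant c\,\overline{|\alpha|}^{\,-e_n}$.*

*(2) For the number $\xi$ constructed in the proof of Theorem 1.2, all but finitely many algebraic units $\alpha$ of degree $n+1$ satisfy $|\xi-\alpha|\geqslant\varphi(\overline{|\alpha|})\,\overline{|\alpha|}^{\,-e_n}$.*

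*Proof.* Take a large $R$ as in Theorem 2.5, and let $F$ be given by (3.1). Apply (∗) with $\rho=\sigma_n$ to $F-1/\xi$, choosing $P_0$ so that $TP_0+1$ is irreducible modulo $2$. We obtain $P=G-1/\xi\in\mathbf Z[T]$ with $G-F\in c_1\mathcal C$. For $K$ large enough, $|G(\xi)|\ll R^{-\sigma_n}$ and $|G'(\xi)|\asymp R^{n-1}$.

The polynomial
$$U=TP+1=TG-(T-\xi)/\xi$$
is monic and irreducible of degree $n+1$, and its roots are units. With constants now depending on $\xi$, we have $|U(\xi)|\ll R^{-\sigma_n}$ and $|U'(\xi)|\asymp R^{n-1}$. So some root $\alpha$ of $U$ satisfies
$$|\xi-\alpha|\leqslant(n+1)\,|U(\xi)/U'(\xi)|\ll R^{-e_n}.$$
The coefficient of $T^{n+1-j}$ in $U$ is $O(R^j)$, and that of $T^n$ has absolute value $\gg R$. Thus $\overline{|\alpha|}\asymp R$, which proves (1).

For (2), apply Lemma 4.1 to $U(T)/T$, where $U$ is the minimal polynomial of $\alpha$, and conclude as for Theorem 1.2. □

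We end by justifying the almost sure value quoted in the introduction.

PROPOSITION 5.2. – *For almost all real $\xi$, the supremum of the numbers $e$ such that $|\xi-\alpha|\leqslant\overline{|\alpha|}^{\,-e}$ for infinitely many algebraic integers $\alpha$ of degree at most $n$ is $n(n+1)/2-1$.*

*Proof.* Consider the monic polynomials $\sum a_jT^j\in\mathbf Z[T]$ of degree $n$ with all roots of modulus $\leqslant R$ and one root in a fixed disc. They satisfy $|a_j|\ll R^{n-j}$ for $j\geqslant1$, and so $|a_0|\ll R^{n-1}$. Their number is $O(R^{n(n+1)/2-1})$, and smaller degrees contribute less. The upper bound follows from the Borel–Cantelli lemma.

Conversely, by the theorem of Kleinbock and Margulis [7], almost all $\xi$ have the following property. For each $\varepsilon>0$, there is $c>0$ such that
$$\prod_{j=1}^{n-1}|x_0\xi^j-x_j|\geqslant c\,|x_0|^{-1-\varepsilon}$$
for all $\mathbf x\in\mathbf Z^n$ with $x_0\neq0$. If $\mathbf x$ is admissible for $(R,R^{\rho+n})$, then $0<|x_0|\leqslant R^\rho$ and this product is $O(R^{-n(n-1)/2})$. So, for $0<\rho<n(n-1)/2$, there is no such point when $R$ is large. Proposition 3.1 then gives the lower bound. □

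## References

[1] D. Badziahin, Upper bounds for the uniform simultaneous Diophantine exponents, Mathematika 68 (2022) 805–826.

[2] Y. Bugeaud, Approximation by algebraic numbers, Cambridge Tracts in Math. 160, Cambridge Univ. Press, 2004.

[3] Y. Bugeaud, O. Teulié, Approximation d'un nombre réel par des nombres algébriques de degré donné, Acta Arith. 93 (2000) 77–86.

[4] J. W. S. Cassels, An introduction to the geometry of numbers, Springer, 1959.

[5] H. Davenport, W. M. Schmidt, Approximation to real numbers by algebraic integers, Acta Arith. 15 (1969) 393–416.

[6] E. D. Davis, 0-dimensional subschemes of $\mathbf P^2$: new application of Castelnuovo's function, Ann. Univ. Ferrara 32 (1986) 93–107.

[7] D. Kleinbock, G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, Ann. of Math. 148 (1998) 339–360.

[8] M. Laurent, Simultaneous rational approximation to the successive powers of a real number, Indag. Math. 14 (2003) 45–53.

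[9] A. Poëls, On approximation to a real number by algebraic numbers of bounded degree, arXiv:2405.08341.

[10] A. Poëls, D. Roy, Simultaneous rational approximation to successive powers of a real number, arXiv:2109.14141.

[11] D. Roy, Approximation simultanée d'un nombre et de son carré, C. R. Math. Acad. Sci. Paris 336 (2003) 1–6.

[12] D. Roy, Approximation to real numbers by cubic algebraic integers II, Ann. of Math. 158 (2003) 1081–1087.

[13] D. Roy, Extremal numbers and multi-parametric geometry of numbers, arXiv:2602.01488.

[14] D. Roy, M. Waldschmidt, Diophantine approximation by conjugate algebraic integers, Compos. Math. 140 (2004) 593–612.

[15] O. Teulié, Approximation d'un nombre réel par des unités, Monatsh. Math. 132 (2001) 169–176.
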